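\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{CURRENT MAGNIFICATION AND ITS EXACT LIMIT IN DEPHASED RINGS AND NETWORKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that current magnification at zero magnetic field needs neither an antiresonance nor phase coherence around the ring. A ring with completely incoherent arms can magnify the transport current by an arbitrarily large factor, at any bias and temperature. We then find the exact limit of the effect over all two-terminal networks of non-interacting electrons with dephasing probes. If the network has transmission $T$, and one of its single-channel wires passes a coherent amplitude $\tau<1$, the dimensionless current in that wire obeys $|j|\le\sqrt T\,(1+\tau)/(1-\tau)$. The bound is optimal for every $\tau$ and every $0<T\le1$. It follows from unitarity and fails for classical junctions. Finally we obtain the least power needed to sustain a given current in an incoherent wire.
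\end{abstract}

PACS NO: 73.23.-b, 72.10.Bg, 05.60.Gg, 02.10.Yn

\newpage

{\bf I. Introduction}

\medskip
A magnetic flux drives a persistent current around a small normal ring [1]. In a ring attached to two reservoirs, a bias can drive a circulating current with no flux at all [2]. Jayannavar, Singha Deo and Pareek [3] described this as current magnification. Near an antiresonance of an asymmetric coherent ring, one arm carries more current than the leads do, and the excess returns through the other arm. With perfect coherence the magnification has no upper bound [4]. The effect has since been found in multichannel rings [5], in molecular junctions [6,7] and in ab initio calculations of local current patterns [8].

Magnification is usually attributed to interference between the arms [3,5], and studies of dephasing have supported this view. The effect has been examined in the presence of a spin-flip scatterer [9]. It weakens as the dephasing rate is raised [7,10], and the current pattern of a tight-binding network crosses over to that of a classical resistor network [11]. On the other hand, ballistic junctions can show negative resistances [12], and wide two-dimensional samples can support current vortices without coherence [13]. All these results concern particular structures. A general upper bound is known for equilibrium persistent currents [14]. We know of none for the currents that a bias drives inside a dephased network.

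In the present work we determine how large these currents can be. Currents are given per unit energy in the bias window, in units of $e/h$. The transport current is then the transmission $T$, and a wire carrying a current $j$ shows magnification if $|j|>T$. Let $\tau<1$ be the modulus of the amplitude for crossing this single-channel wire without loss of phase. Our main result is that, in the dephasing-probe model and at zero magnetic field,
\begin{equation}
|j|\le\frac{1+\tau}{1-\tau}\,\sqrt T . \label{main}
\end{equation}
The rest of the network may have any topology, any disorder and any degree of coherence, and the leads may have any number of channels. For each $0\le\tau<1$ and $0<T\le1$, the right side is the supremum of $|j|$ over all networks.

We first show that magnification survives complete dephasing in the two-arm geometry of Ref.~[3], and we construct a ring that approaches (\ref{main}) at $\tau=0$. Next we prove a matrix theorem that removes incoherent links from a network one at a time, and deduce (\ref{main}) for $\tau=0$. Finally we treat partial coherence and finite bias.

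\bigskip
{\bf II. Circulating currents in the absence of phase coherence}

\medskip
In this section we define the model and solve two rings. The electrons are spinless and do not interact. A network consists of finitely many coherent scatterers, each with a unitary and symmetric scattering matrix of any size. A scatterer may itself be a large disordered conductor. The channels of the scatterers are either attached to leads 1 and 2 or joined in pairs by incoherent wires. Such a wire preserves energy and direction of motion but erases the phase. It therefore consists of two directed links, $x$ and $\bar x$, each acting as a one-channel dephasing probe [15]. An ordinary $N$-channel probe is included: one joins its channels by incoherent wires to a scatterer with $S_{ab}=N^{-1/2}e^{2\pi iab/N}$.

Let $U_{xy}$ be the amplitude for an electron that reaches a scatterer along $x$ to leave along $y$. The indices run over links and lead channels. A lead channel is incoming as a row index and outgoing as a column index, and for it we put $\bar x=x$. The matrix $U$ is unitary, and time-reversal symmetry gives
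\begin{equation}
P_{xy}\equiv|U_{xy}|^2=P_{\bar y\bar x}. \label{trs}
\end{equation}
In the bias window the occupation $f_x$ is 1 on the incoming channels of lead 1 and 0 on those of lead 2. The occupation of a link $y$, the transmission, and the current in the wire formed by the links $\alpha$ and $\bar\alpha$ are
\begin{equation}
f_y=\sum_xf_xP_{xy},\qquad T=\sum_x\sum_{y\in2}f_xP_{xy},\qquad j=f_\alpha-f_{\bar\alpha}. \label{rate}
\end{equation}
Since $P$ is doubly stochastic, the links from which no lead can be reached are exactly those that cannot be reached from a lead. They form a decoupled block of $U$, which we discard. Equation (\ref{rate}) then has a unique solution.

Consider first the ring of Ref.~[3], with both arms incoherent. We place the leads and the two arms at constant potentials, so that their wave vectors are $k_0$, $k_1$ and $k_2$. The Griffith boundary conditions give $S_{ab}=2\sqrt{w_aw_b}-\delta_{ab}$ at each junction, where $w_a=k_a/(k_0+k_1+k_2)$. If the incoming occupations at a junction are $n_a$, the net current entering it from wire $a$ is $4w_a(n_a-m)$, with $m=\sum_aw_an_a$. Let $m_L$ and $m_R$ be the values of $m$ at the two junctions, and let $j_1,j_2$ be the arm currents. Then
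\[
1-m_L=m_R=\frac{T}{4w_0},\qquad m_L-m_R=\Big(\frac1{2w_a}-1\Big)j_a\quad(a=1,2).
\]
An arm with $w_a>1/2$ thus acts as a negative resistance. Using $T=j_1+j_2$ we find
\begin{equation}
\frac{j_1}{T}=1+\frac{k_2(k_1-k_0-k_2)}{k_0(k_1+k_2)+(k_1-k_2)^2}.
\end{equation}
The first arm magnifies the current exactly when $k_1>k_0+k_2$, whatever the lengths of the arms. For $k_0:k_1:k_2=2\delta^2:(1+\delta):(1-\delta)$, with $0<\delta<1$, the solution is
\begin{equation}
\frac{j_1}{T}=\frac{(1+\delta)^2}{4\delta},\qquad T=\frac{4\delta^2}{2+\delta^2+\delta^4}.
\end{equation}
As $\delta\to0$ the magnification diverges as $(8T)^{-1/2}$.

A ring with a single four-way junction does better. Attach the leads to ports 1 and 2, join ports 3 and 4 by an incoherent wire, and take
\begin{equation}
S=\begin{pmatrix}-\rho\,O\sigma O^T&\sqrt{1-\rho^2}\,O\\ \sqrt{1-\rho^2}\,O^T&\rho\,\sigma\end{pmatrix}. \label{four}
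\end{equation}
Here $0\le\rho<1$, $O$ is the plane rotation through an angle $\theta$, and $\sigma$ is the Pauli matrix $\sigma_x$. This $S$ is real and symmetric, and $S^2=1$. Let $\alpha$ run from port 3 to port 4. Then $f_\alpha=(1-\rho^2)\cos^2\theta+\rho^2f_\alpha$, so $f_\alpha=\cos^2\theta$. Likewise $f_{\bar\alpha}=\sin^2\theta$. The transmission is $\rho^2\cos^22\theta+(1-\rho^2)(\cos^4\theta+\sin^4\theta)$, and hence
\begin{equation}
j=\cos2\theta,\qquad T=j^2+\tfrac12(1-\rho^2)(1-j^2). \label{opt}
\end{equation}
Varying $\theta$ and $\rho$ gives every pair with $j^2<T\le(1+j^2)/2$. In particular it gives every pair with $T<|j|<\sqrt T$.

When the junction matrices do not depend on energy, neither do $j$ and $T$. The magnification in both rings is then the same at every bias and temperature.

\bigskip
{\bf III. Elimination of incoherent links}

\medskip
A single one-channel probe is equivalent to an average over the phase of a coherent link, but this equivalence fails for several probes [16]. A bound for a dephased network therefore cannot be obtained by simple phase averaging. In this section we prove a substitute: a link can be removed without loss of unitarity, provided that only two functions of the exit channel are kept track of.

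Let $u=(u_1,\dots,u_n)$ be a list of points $u_x=(u_x^1,u_x^2)$ of the plane. We write $D_{\mathbb C}(u)$ for the set of lists $d$ of the form
\begin{equation}
d_x=\sum_y|U_{xy}|^2u_y, \label{diag}
\end{equation}
with $U$ a complex unitary matrix. We write $D_{\mathbb H}(u)$ for the corresponding set with $U$ a quaternion unitary matrix. Equivalently, $d$ is the joint diagonal of a pair of commuting Hermitian matrices $B_k=U\,{\rm diag}(u^k)\,U^\dagger$, $k=1,2$, whose joint eigenvalues are $u$. The set $D_{\mathbb C}(u)$ is the set of diagonals of normal matrices with a given spectrum, which Williams described for $n=3$ [17]. We prove two statements for all $n$.

\medskip
\noindent (A) {\it $D_{\mathbb H}(u)=D_{\mathbb C}(u)$.}

\smallskip
\noindent (B) {\it If $d\in D_{\mathbb C}(u)$ and $d_n=u_n$, then $(d_1,\dots,d_{n-1})\in D_{\mathbb C}(u_1,\dots,u_{n-1})$.}
\medskip

The restriction to points of the plane matters. Already for $n=4$, quaternions give more matrices $|U_{xy}|^2$ than complex numbers do [18].

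We first deduce (B) from (A). Multiply the last row of $U$ by a phase so that $U_{nn}=-r$, with $0\le r\le1$. If $r=1$, then $U$ is block diagonal and (B) is immediate. If $r<1$, unitarity gives
\begin{equation}
U=\begin{pmatrix}W_0+r\,pq^\dagger&\sqrt{1-r^2}\,p\\ \sqrt{1-r^2}\,q^\dagger&-r\end{pmatrix}, \label{block}
\end{equation}
where $p$ and $q$ are unit vectors, $W_0q=0$, $p^\dagger W_0=0$ and $W_0^\dagger W_0=1-qq^\dagger$. Consequently
\begin{equation}
W(\zeta)=W_0+p\,\zeta\,q^\dagger \label{W}
\end{equation}
is unitary for every complex number or quaternion $\zeta$ of unit modulus. The condition $d_n=u_n$ says that $u_n=\sum_{y<n}|q_y|^2u_y$. For $x<n$ we therefore have
\begin{equation}
d_x=\sum_{y<n}P'_{xy}u_y,\qquad P'_{xy}=|U_{xy}|^2+(1-r^2)|p_x|^2|q_y|^2. \label{Pp}
\end{equation}
Let $\eta$ be a quaternion unit that anticommutes with $i$, and take $\zeta=r+\sqrt{1-r^2}\,\eta$. Then $W_{xy}=U_{xy}+\sqrt{1-r^2}\,p_xq_y\eta$, so that $|W_{xy}|^2=P'_{xy}$. The shortened list thus lies in $D_{\mathbb H}(u_1,\dots,u_{n-1})$, and (A) gives (B). In physical terms, the dephased link has been replaced by a coherent spin rotation, and (A) removes the spin again.

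We now prove (A) by induction on $n$. The case $n=1$ and the inclusion $D_{\mathbb C}\subset D_{\mathbb H}$ are trivial. The reverse inclusion takes four steps.

\medskip
(i) {\it Reduction to boundary points.} Let $d^0$ be the list whose entries all equal the mean of the $u_x$. We show that $D_{\mathbb C}(u)$ is star-shaped about $d^0$, by a pinching argument of the kind used by Cheung and Tsing [19]. Identify the plane with $\mathbb C$. The numerical range of the $2\times2$ principal block of $B_1+iB_2$ on the indices $x,y$ contains $d_x$ and $d_y$, and it is convex by the Toeplitz--Hausdorff theorem. A unitary rotation of this block therefore replaces $d_x$ and $d_y$ by $(1-s)d_x+sd_y$ and $sd_x+(1-s)d_y$, for any $0\le s\le1$.

Hence $D_{\mathbb C}(u)$ is mapped into itself by $\exp(-sL_{xy})$ for $s\ge0$, where $L_{xy}=(e_x-e_y)(e_x-e_y)^T$ and the $e_x$ are the coordinate vectors. The set is compact, so by the Lie product formula the same holds for $\exp(-s\sum_{x<y}L_{xy})$. This map sends $d$ to $d^0+e^{-ns}(d-d^0)$, which proves star-shapedness.

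Given $d\ne d^0$ in the compact set $D_{\mathbb H}(u)$, it is now enough to treat the last point of $D_{\mathbb H}(u)$ on the ray from $d^0$ through $d$. We call that point $d$ from here on.

\medskip
(ii) {\it A commuting pencil.} The map (\ref{diag}) sends the quaternion unitary group into the affine space $\sum_xd_x=\sum_xu_x$. At a preimage $U$ of $d$ its differential is not onto, since otherwise the image would contain a neighbourhood of $d$. So there are points $c_x$ of the plane, not all equal, for which
\[
\sum_x(c_x^1d_x^2-c_x^2d_x^1)={\rm Re\,Tr}\,(C_1B_2-C_2B_1),\qquad C_k={\rm diag}(c^k),
\]
is stationary at $U$. Under $U\to e^{\epsilon A}U$, with $A$ anti-Hermitian, its derivative is $-{\rm Re\,Tr}\,A([C_1,B_2]+[B_1,C_2])$. The sum of commutators is itself anti-Hermitian, so it must vanish. It follows that the quaternion Hermitian matrices
\begin{equation}
X_k(t)=C_k+tB_k,\qquad k=1,2,
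\end{equation}
commute for every real $t$.

\medskip
(iii) {\it A complex pencil with the same spectrum.} We construct commuting complex Hermitian $n\times n$ matrices $X'_k(t)=C'_k+tB'_k$ that have the same joint eigenvalues as the $X_k(t)$, with multiplicities, for every real $t$. Results of this type go back to Helton and Vinnikov, and were extended to space curves by Shamovich and Vinnikov [20]. We give a direct proof, borrowing the use of spectral factorization from Grinshpan et al.\ [21].

Write the $X_k$ as complex $2n\times2n$ matrices, which doubles every multiplicity. With $J$ the standard symplectic matrix, they obey $X_k^TJ=JX_k$. For real $t$ they commute with the antiunitary map $v\mapsto Jv^*$.

Let them act on $\mathbb C(t)^{2n}$, the vectors of rational functions, equipped with the symplectic form $\omega(v,v')=v^TJv'$. Every polynomial $R$ in $X_1,X_2$ satisfies $\omega(Rv,v')=\omega(v,Rv')$, and so $\omega(v,Rv)=0$. The invariant subspace generated by any one vector is therefore isotropic. Let $\mathcal V$ be a maximal invariant isotropic subspace. Its $\omega$-orthogonal complement is also invariant. If $\dim\mathcal V<n$, that complement would contain a vector outside $\mathcal V$, and adjoining the subspace generated by this vector would contradict maximality. Thus $\dim\mathcal V=n$.

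The polynomial vectors in $\mathcal V$ form a free $\mathbb C[t]$-module of rank $n$. Take a basis as the columns of a $2n\times n$ matrix $F(t)$. Then
\[
F^TJF=0,\qquad X_kF=FM_k,
\]
where $M_1(t)$ and $M_2(t)$ are commuting polynomial matrices. The matrix $F(t_0)$ has rank $n$ for every $t_0$. Indeed, if $F(t_0)v=0$ for a constant vector $v$, then $F(t)v/(t-t_0)$ lies in the module, which forces $v=0$. For real $t$, the ranges of $F(t)$ and $JF(t)^*$ are thus orthogonal complements of each other, exchanged by $v\mapsto Jv^*$. Each carries half of every multiplicity. So the $M_k(t)$ have the required joint eigenvalues.

It remains to make them Hermitian and linear in $t$. We use the polynomial spectral factorization theorem [22]: a square matrix polynomial that is positive definite on the real axis equals $G(t)^\dagger G(t)$ there, where $G$ is a square matrix polynomial that is invertible for ${\rm Im}\,t\le0$. Apply this to $F(t^*)^\dagger F(t)$, and put $X'_k=GM_kG^{-1}$. These rational matrices commute and have no poles for ${\rm Im}\,t\le0$. For real $t$ the matrix $Z=FG^{-1}$ is an isometry and $X_kZ=ZX'_k$. Hence $X'_k=Z^\dagger X_kZ$ is Hermitian, with $\|X'_k(t)\|\le\|X_k(t)\|$. The resulting identity $X'_k(t)=X'_k(t^*)^\dagger$ excludes poles in the upper half plane too. So $X'_k$ is a polynomial, and the norm bound shows that its degree is at most one.

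\medskip
(iv) {\it Matching the diagonals.} Dividing by $t$ and letting $t\to\infty$, we see that $B'_1,B'_2$ commute and have joint eigenvalues $u$. At $t=0$ we see that $C'_1,C'_2$ commute and have joint eigenvalues $c$.

Let $\gamma$ be a value that occurs $\mu$ times among the $c_x$. Since the $c_x$ are not all equal, $\mu<n$. For small $t$, exactly $\mu$ joint eigenvalues $\gamma_a(t)$ of the $X_k(t)$ lie near $\gamma$. Their invariant subspace belongs to an isolated group of eigenvalues of a generic real combination of $X_1$ and $X_2$. It therefore has an orthonormal frame $Y(t)=Y(0)+O(t)$. Since $(C_k-\gamma^k)Y(0)=0$,
\begin{equation}
t^{-1}\,Y(t)^\dagger\big(X_k(t)-\gamma^k\big)Y(t)=Y(0)^\dagger B_kY(0)+O(t).
\end{equation}
The two matrices on the left commute. Hence the principal blocks of $B_1,B_2$ on the set $\{x:c_x=\gamma\}$ commute, and their joint eigenvalues are $\beta_a=\lim_{t\to0}(\gamma_a(t)-\gamma)/t$. The same argument applies to the $X'_k(t)$. The compressions of $B'_1,B'_2$ to the joint eigenspace of $C'_1,C'_2$ with eigenvalue $\gamma$ therefore also commute, and they have the same joint eigenvalues $\beta$.

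The list of those $d_x$ with $c_x=\gamma$ lies in $D_{\mathbb H}(\beta)$, which equals $D_{\mathbb C}(\beta)$ by the induction hypothesis. So this eigenspace has an orthonormal basis in which $B'_1,B'_2$ have exactly these diagonal entries. Joining the bases for all $\gamma$ shows that $d\in D_{\mathbb C}(u)$. This completes the proof of (A) and (B).

\bigskip
{\bf IV. Upper bound on the current in an incoherent wire}

\medskip
Here we prove that $j^2\le T$ for any incoherent wire of any network. Regard $P$ as the transition matrix of a random walk that stops on entering a lead. For $a,b\in\{1,2,\alpha\}$, let $Q_{ab}$ be the probability that a walk leaving $a$ next meets one of these three destinations at $b$, summed over the channels of $a$.

By (\ref{rate}), $f_\alpha$ is the mean number of visits to $\alpha$, summed over walks starting in the channels of lead 1. By (\ref{trs}) and (\ref{rate}), $f_{\bar x}=\sum_yP_{xy}f_{\bar y}$ for every link $x$. Thus $f_{\bar\alpha}$ is the probability that a walk starting at $\alpha$ ends in lead 1. Summing over returns to $\alpha$ gives
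\begin{equation}
f_\alpha=\frac{Q_{1\alpha}}{1-Q_{\alpha\alpha}},\qquad f_{\bar\alpha}=\frac{Q_{\alpha1}}{1-Q_{\alpha\alpha}},\qquad T=Q_{12}+f_\alpha Q_{\alpha2}. \label{Q}
\end{equation}

Put $u_y=(1,0)$ on lead 1, $u_y=(0,1)$ on lead 2, and $u_\alpha=(0,0)$. On every other link, including $\bar\alpha$, let $u_y^k$ be the probability that the first destination reached from $y$ is lead $k$. Define $d$ by (\ref{diag}). Then $d_x=u_x$ on all these other links, and (B) removes them one after another. On the remaining indices $\sum_{x\in a}d^k_x=Q_{ak}$, and normalization fixes $Q_{a\alpha}$. We obtain a unitary matrix $U'$, acting on the lead channels and $\alpha$ alone, with
\[
Q_{ab}=\sum_{x\in a,\;y\in b}|U'_{xy}|^2 .
\]

Write $U'$ in the form (\ref{block}), with $\alpha$ as the last index and $r^2=Q_{\alpha\alpha}<1$. Only one link is left, so a phase average is now exact. Take $W_\pm=W(\zeta_\pm)$ in (\ref{W}), with $\zeta_\pm=r\pm i\sqrt{1-r^2}$. The mean of $|(W_\pm)_{xy}|^2$ over the two signs is the $P'_{xy}$ of (\ref{Pp}). If $\Pi$ is the projector on the channels of lead 1, equation (\ref{Q}) becomes
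\[
f_\alpha=p^\dagger\Pi p,\qquad f_{\bar\alpha}=q^\dagger\Pi q,\qquad T=\tfrac12(T_++T_-),
\]
where $T_\pm={\rm Tr}\,(1-\Pi)\Pi_\pm$ and $\Pi_\pm=W_\pm^\dagger\Pi W_\pm$. Since $W_\pm q=\zeta_\pm p$, we have $j=q^\dagger(\Pi_\pm-\Pi)q$ for either sign. Moreover
\begin{equation}
(\Pi_\pm-\Pi)^2=\Pi(1-\Pi_\pm)\Pi+(1-\Pi)\Pi_\pm(1-\Pi).
\end{equation}
The two terms are positive and act on orthogonal subspaces. Each has trace $T_\pm$, because $\Pi$ and $\Pi_\pm$ have equal rank. Therefore $j^2\le\|\Pi_\pm-\Pi\|^2\le T_\pm$, and averaging over the sign gives
\begin{equation}
(f_\alpha-f_{\bar\alpha})^2\le T. \label{zero}
\end{equation}

Equality requires $(\Pi_\pm-\Pi)q=jq$ for both signs. Multiplying by $W_\pm$ turns this into $\zeta_\pm(\Pi-f_\alpha)p=W_0\Pi q$. As $\zeta_+\ne\zeta_-$, both sides vanish. Then $p$ and $q$ are eigenvectors of $\Pi$, and $j$ is $0$ or $\pm1$. So (\ref{zero}) is strict for $0<T<1$.

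Together with (\ref{opt}) this settles the incoherent case. {\it At transmission $T>0$, a magnification $g=|j|/T>1$ can occur in an incoherent wire if and only if $g<T^{-1/2}$.}

The bound does not follow from current conservation and time-reversal symmetry alone. Replace (\ref{four}) by a classical junction that connects port 1 with 3, and port 2 with 4, with probability $\epsilon$. With the remaining probability let it reflect at ports 1 and 2 and connect 3 with 4. These probabilities are symmetric and doubly stochastic, yet they give $j=1$ and $T=\epsilon$. By (\ref{zero}), no network of unitary scatterers and incoherent wires can imitate this junction for $0<\epsilon<1$.

\bigskip
{\bf V. Dependence of the circulating current on the degree of coherence}

\medskip
We now let the observed wire be partly coherent. A reflectionless coupler in the wire diverts part of each wave into a pair of incoherent links $\alpha,\bar\alpha$. For one direction of motion, the incoming wave $\psi$ and the wave $\xi$ emitted by $\alpha$ produce
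\begin{equation}
\psi'=\tau\psi+\sqrt{1-\tau^2}\,\xi,\qquad \xi'=\sqrt{1-\tau^2}\,\psi-\tau\xi. \label{coupler}
\end{equation}
Here $\psi'$ continues along the wire and $\xi'$ enters $\alpha$, so that $\langle|\xi'|^2\rangle=\langle|\xi|^2\rangle=f_\alpha$. The opposite direction is coupled to $\bar\alpha$ in the same way. The coupler is unitary and symmetric. The whole system is thus a network of the kind defined in Section II, and (\ref{zero}) holds for it.

Each coupler conserves the mean intensity, so several of them along an ideal wire act as one whose $\tau$ is the product of theirs. For a wire of length $l$ and phase-breaking length $L_\phi$ this gives $\tau=e^{-l/2L_\phi}$.

Write $\psi=z\psi'+\chi$. Here $z$ is the amplitude for returning coherently to the coupler in the same direction, and $|z|\le1$. The wave $\chi$ comes from the leads and the other links, and is uncorrelated with $\xi$. Suppose that the rest of the network, seen from the two sides of the coupler, has coherent transmission amplitude $t_0$ and reflection amplitudes $r_L,r_R$. Then $z=t_0+\tau r_Lr_R/(1-\tau t_0)$. By time-reversal symmetry $t_0$, and hence $z$, is the same for both directions. Solving (\ref{coupler}) gives
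\[
\psi=\frac{\chi+z\sqrt{1-\tau^2}\,\xi}{1-\tau z},\qquad \xi'=\frac{\sqrt{1-\tau^2}\,\chi+(z-\tau)\xi}{1-\tau z}.
\]
Since $|1-\tau z|^2-|z-\tau|^2=(1-\tau^2)(1-|z|^2)$, the condition $\langle|\xi'|^2\rangle=f_\alpha$ reads $\langle|\chi|^2\rangle=(1-|z|^2)f_\alpha$. Inserting this in $\langle|\psi|^2\rangle$, and subtracting the intensity in the opposite direction, we obtain
\begin{equation}
j=\frac{1-\tau^2|z|^2}{|1-\tau z|^2}\,(f_\alpha-f_{\bar\alpha}). \label{nu}
\end{equation}
The prefactor is at most $(1+\tau)/(1-\tau)=\coth(l/4L_\phi)$. With (\ref{zero}), this proves (\ref{main}).

To see that the bound is optimal, close the junction (\ref{four}) with such a wire and let the propagation phase be a multiple of $2\pi$. Then $z=\rho$, and again $f_\alpha=\cos^2\theta$ and $f_{\bar\alpha}=\sin^2\theta$. The coherent scattering matrix between the leads is $\lambda\,O\sigma O^T$, with $\lambda=(\tau-\rho)/(1-\rho\tau)$. The links $\alpha$ and $\bar\alpha$ feed lead 2 with probabilities $(1-\lambda^2)\cos^2\theta$ and $(1-\lambda^2)\sin^2\theta$. Hence
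\begin{equation}
j=\frac{1+\rho\tau}{1-\rho\tau}\cos2\theta,\qquad T=\cos^22\theta+\tfrac12(1-\lambda^2)\sin^22\theta.
\end{equation}
As $\rho\to1$ we have $\lambda^2\to1$. We can then adjust $\theta$ to hold $T$ at any value in $(0,1]$, and $|j|$ tends to the right side of (\ref{main}).

The bound diverges as $\tau\to1$, in agreement with Ref.~[4]. It also identifies the part of the original effect that does need coherence. For the coherent ring with arms $l_1$ and $l_2$, equations (2), (3) and (5) of Ref.~[3] give $j_1^2/T\to4/\sin^2kl_1$ as $k(l_1+l_2)$ approaches a multiple of $2\pi$ with $\sin kl_1\ne0$. This is 8 at the first antiresonance studied there, whereas an incoherent wire cannot exceed 1. Conversely, within the model, a measured $|j|>\sqrt T$ implies $\tau\ge(|j|-\sqrt T)/(|j|+\sqrt T)$, with no knowledge of the rest of the sample.

Finally, let the reservoirs have a common temperature, a voltage difference $V$ and Fermi functions $n_1(E),n_2(E)$. The probes conserve energy, so (\ref{main}) holds at each energy. The transport current is $I=(e/h)\int T\,(n_1-n_2)\,dE$, and the current $I_w$ in the wire is the same integral with $j$ in place of $T$. The function $n_1-n_2$ has one sign, and its integral over the real axis is $eV$. The Cauchy--Schwarz inequality then gives
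\begin{equation}
IV\ge\Big(\frac{1-\tau}{1+\tau}\Big)^2\frac{h}{e^2}\,I_w^2, \label{power}
\end{equation}
where $\tau$ is taken at its largest value if it depends on energy. For a wire with $M$ channels, each dephased as in (\ref{coupler}), the same inequality holds with $I_w/M$ in place of $I_w$. A current in an incoherent single-channel wire thus costs at least the Joule heat that it would produce in a resistance $h/e^2$, although the wire does not backscatter. For a wide band, the energy-independent junction (\ref{four}) approaches this minimum at any bias and temperature.

In conclusion, current magnification persists when all coherence around the ring is lost, and unitarity sets its limit. The optimal magnification at transmission $T\le1$ is $T^{-1/2}\coth(l/4L_\phi)$, and no network does better than a single loop with one junction. These results are exact for non-interacting electrons with dephasing probes. Whether (\ref{power}) survives electron-electron interactions remains open.

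\bigskip
{\bf References}

\begin{enumerate}
\item[{[1]}] M. B\"uttiker, Y. Imry and R. Landauer, Phys. Lett. A {\bf 96}, 365 (1983).
\item[{[2]}] M. B\"uttiker, in {\it SQUID '85}, edited by H. D. Hahlbohm and H. L\"ubbig (de Gruyter, Berlin, 1985).
\item[{[3]}] A. M. Jayannavar, P. Singha Deo and T. P. Pareek, {\it Current magnification and circulating currents in mesoscopic rings}, cond-mat/9501104. See also A. M. Jayannavar and P. Singha Deo, Phys. Rev. B {\bf 51}, 10175 (1995).
\item[{[4]}] T. P. Pareek, P. Singha Deo and A. M. Jayannavar, Phys. Rev. B {\bf 52}, 14657 (1995).
\item[{[5]}] S. Bandopadhyay, P. Singha Deo and A. M. Jayannavar, cond-mat/0312324.
\item[{[6]}] S. Nakanishi and M. Tsukada, Phys. Rev. Lett. {\bf 87}, 126801 (2001); G. Stefanucci, E. Perfetto, S. Bellucci and M. Cini, arXiv:0903.0557.
\item[{[7]}] D. Rai, O. Hod and A. Nitzan, J. Phys. Chem. C {\bf 114}, 20583 (2010).
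\item[{[8]}] M. Walz, J. Wilhelm and F. Evers, Phys. Rev. Lett. {\bf 113}, 136602 (2014).
\item[{[9]}] S. K. Joshi, D. Sahoo and A. M. Jayannavar, Phys. Rev. B {\bf 64}, 075320 (2001).
\item[{[10]}] S. Bandopadhyay, D. Chaudhuri and A. M. Jayannavar, arXiv:0712.3922.
\item[{[11]}] T. Can, H. Dai and D. K. Morr, arXiv:1203.3198.
\item[{[12]}] M. B\"uttiker, IBM J. Res. Dev. {\bf 32}, 317 (1988); C. W. J. Beenakker and H. van Houten, Phys. Rev. Lett. {\bf 63}, 1857 (1989).
\item[{[13]}] A. Aharon-Steinberg et al., Nature {\bf 607}, 74 (2022).
\item[{[14]}] G. Vignale, cond-mat/9408102.
\item[{[15]}] M. B\"uttiker, Phys. Rev. B {\bf 33}, 3020 (1986); M. J. M. de Jong and C. W. J. Beenakker, Physica A {\bf 230}, 219 (1996).
\item[{[16]}] H. F\"orster, P. Samuelsson, S. Pilgram and M. B\"uttiker, Phys. Rev. B {\bf 75}, 035340 (2007).
\item[{[17]}] J. P. Williams, J. London Math. Soc. (2) {\bf 3}, 526 (1971). For a survey see J. Loreaux and G. Weiss, arXiv:1905.09987.
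\item[{[18]}] O. Chterental and D. \v Z. Djokovi\'c, arXiv:0708.4051.
\item[{[19]}] W.-S. Cheung and N.-K. Tsing, Linear Multilinear Algebra {\bf 41}, 245 (1996).
\item[{[20]}] J. W. Helton and V. Vinnikov, Comm. Pure Appl. Math. {\bf 60}, 654 (2007); E. Shamovich and V. Vinnikov, Adv. Math. {\bf 329}, 487 (2018).
\item[{[21]}] A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, Multidimens. Syst. Signal Process. {\bf 27}, 1 (2016).
\item[{[22]}] For an elementary proof of this classical theorem see L. Ephremidze, arXiv:1011.3777, Theorem 2. Our $G$ is the factor called $S^-$ there.
\end{enumerate}

\end{document}
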